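\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_{\varepsilon}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\KP}{^{\mathrm{KP}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Exact order of norm resolvent convergence]{The exact order of norm resolvent convergence for the Robin Laplacian in a perforated domain}
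\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A domain in $\R^n$, $n\ge2$, is perforated with period $\eps$ by holes of size $d\e\ll\eps$ carrying the Robin condition with a coefficient $\gamma\e\in[0,\infty]$. We find, up to constant factors, the $L^2\to L^2$ distance between the resolvent of the Laplacian in the perforated domain and the resolvent of the Dirichlet Laplacian with any constant non-negative potential. One formula covers all regimes of $d\e$ and $\gamma\e$. The holes may have any Lipschitz shape, and the outer boundary need not be smooth. For holes of critical size the best rate known so far was $\eps$. The true rate is $\eps^2$ for $n=2,3$, $\eps^2|\ln\eps|^{1/2}$ for $n=4$, and $\eps^{n/(n-2)}$ for $n\ge5$. We also find the exact order in the $L^2\to H^1$ norm, prove a second-order estimate for the spectra, and extend the upper bound to non-periodic perforations of arbitrary open sets.
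\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The Laplacian in a domain with many small holes is close to a Schr\"odinger operator in the domain without holes. This paper determines how close it is. We first describe the problem, then our results, and then their relation to the literature.

\subsection{Homogenization in domains with small Robin holes}

Let $\Omega\e$ be obtained from an open set $\Omega\subset\R^n$ by deleting holes of size $d\e$ placed at the nodes of a lattice of period $\eps$. The ratio $\Lambda\e:=d\e/\eps$ is small. For $f\in L^2(\Omega)$ let $u\e$ solve
\[
-\Delta u\e+u\e=f\ \text{ in }\Omega\e,\qquad
\partial_nu\e+\gamma\e u\e=0\ \text{ on the holes},\qquad u\e=0\ \text{ on }\partial\Omega .
\]
When the holes are balls of radius $d\e$, the relevant quantities are
\[
P\e=\frac{\varkappa_n\gamma\e d\e^{n-1}}{\eps^n},\qquad
Q\e=\begin{cases}(n-2)\varkappa_nd\e^{n-2}\eps^{-n},&n\ge3,\\ 2\pi\eps^{-2}|\ln d\e|^{-1},&n=2,\end{cases}
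\qquad V\e\KP=\frac{P\e Q\e}{P\e+Q\e},
\]
where $\varkappa_n$ is the area of the unit sphere. By the work of Kaizu \cite{Ka85,Ka89} and Brillard \cite{Br88}, if $V\e\KP\to V<\infty$, then $u\e$ approaches the solution $u\in H^1_0(\Omega)$ of $-\Delta u+Vu+u=f$. If $V\e\KP\to\infty$, then $u\e$ tends to zero. The Dirichlet case $\gamma\e=\infty$ is older; see \cite{MK06,RT75,CM97}.

Khrabustovskyi and Plum \cite[Theorem~2.1]{KP22} made this convergence uniform in $f$. For ball-shaped holes, a uniformly $C^2$ domain and $V<\infty$, they proved that
\begin{equation}\label{KP}
\|u\e-u\|_{L^2(\Omega\e)}\le C\|f\|_{L^2(\Omega)}\left(|V\e\KP-V|+
\begin{cases}
\eps|\ln\eps|+|\ln\Lambda\e|^{-1/2},&n=2,\\
\eps+\Lambda\e^{1/2},&n=3,\\
\eps+\Lambda\e|\ln\Lambda\e|,&n=4,\\
\eps+\Lambda\e,&n\ge5
\end{cases}\right).
\end{equation}

\subsection{Main results}

We replace \eqref{KP} by a two-sided estimate. Let $V\e$ be the Robin capacity of one hole divided by $\eps^n$; see \eqref{cap}. Theorem~\ref{th1} states that for every $V\in[0,\infty]$
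\begin{equation}\label{main:intro}
\sup_{\|f\|_{L^2(\Omega)}=1}\|u\e-u\|_{L^2(\Omega\e)}\asymp
\left|\frac1{1+V}-\frac1{1+V\e}\right|+\frac{\rho\e}{1+V\e},
\end{equation}
where
\begin{equation}\label{rho:intro}
\rho\e\asymp\begin{cases}
\Lambda\e^{n/2}+V\e\eps^2,&n=2,3,\\
\big(\Lambda\e^2+V\e\eps^2|\ln\Lambda\e|^{1/2}\big)\big(1+\eps^2|\ln\Lambda\e|^{1/2}\big),&n=4,\\
\Lambda\e^{n/2}+d\e^2,&n\ge5 .
\end{cases}
\end{equation}
We only require $\eps$ and $\Lambda\e$ to be small. No relation between $\eps$, $d\e$ and $\gamma\e$ is imposed, and $V\e$ may be unbounded. In particular, no constant potential gives a better order than $V\e$. For $V=\infty$ (read $u=0$) the formula says that the resolvent has norm of order $(1+V\e)^{-1}$.

\begin{example}\label{ex}
Take balls of critical size, that is, $Q\e\equiv Q\in(0,\infty)$ and $P\e\equiv P\in(0,\infty]$. Let $V=(P^{-1}+Q^{-1})^{-1}$. By Remark~\ref{rem:balls} the rates are as follows.
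\[
\begin{array}{l|cccc}
 & n=2&n=3&n=4&n\ge5\\ \hline
\text{the bound \eqref{KP}}\rule{0pt}{2.6ex}&\eps|\ln\eps|&\eps&\eps|\ln\eps|&\eps^{2/(n-2)}\\
\text{exact order, potential }V&\eps^2|\ln\eps|&\eps^2&\eps^2|\ln\eps|^{1/2}&\eps^{n/(n-2)}\\
\text{exact order, potential }V\e&\eps^2&\eps^2&\eps^2|\ln\eps|^{1/2}&\eps^{n/(n-2)}
\end{array}
\]
\end{example}

For bounded $V\e$ we also find the exact order of the error in $H^1(\Omega\e)$ (Theorem~\ref{th2}). With a corrector, the $L^2$ error drops to $O(\eps^2+\Lambda\e^n)$ (Theorem~\ref{th3}), and the same bound holds for the distance between the spectra (Theorem~\ref{th4}). At the critical size this is $O(\eps^2)$ in every dimension. Theorem~\ref{th5} gives the upper bound $C\rho\e$ without periodicity and without any assumption on $\Omega$. Theorems~\ref{th3}, \ref{th4} and \ref{th5} are upper bounds only, and we do not claim that they are optimal.

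\subsection{Previous works}

Norm resolvent convergence for small holes was studied in \cite{CDR18,KP18,AP21} before \cite{KP22}. The closest later results are due to Borisov. They cover general elliptic operators, non-periodic perforations and nonlinear Robin conditions in $C^2$ domains.

In \cite{Bo24} Borisov treats holes of critical size. His $L^2$ and corrected $H^1$ estimates both contain the summand $\eps$. He shows that this summand is sharp in $H^1$ and leaves its sharpness in $L^2$ open. For the Laplacian with linear boundary conditions, Theorems~\ref{th1} and \ref{th5} replace it by $\rho\e$, which is $o(\eps)$ at the critical size.

For zero limit potential, improved $L^2$ upper bounds are given in \cite{Bo24,Bo22}, again with sharpness left open. In the regime of \cite{Bo22}, the upper bound in our Theorem~\ref{th2} agrees with the $H^1$ estimate of that paper. That estimate is shown there to be sharp, except for one term in dimension four; Theorem~\ref{th2} shows that this term is sharp too. Order-sharp bounds for the case where the solution tends to zero are due to Borisov and K\v{r}\'i\v{z} \cite{BK22}.

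For Dirichlet holes, Jing \cite{Ji20} treats the different hole sizes in a unified way. Shen and Zhuge \cite{SZ24} approximate the $k$th Dirichlet eigenvalue with error $C_k\eps\Lambda\e^{(n-2)/2}$, which is of order $\eps^2$ at the critical size. They assume $n\ge3$ and $\partial\Omega\in C^3$, and they use an effective operator with modified coefficients. Theorem~\ref{th4} concerns the operator $-\Delta+V$ itself and allows Robin holes, $n=2$, and rough or unbounded domains.

Several of our tools are borrowed. The corrector is a variant of the one in \cite{KP22}, which descends from the test functions of \cite{CM97}. We freeze a function at its mean over a ball of radius $2d\e$ instead of its mean over the cell. Doubling the order by duality is the Aubin--Nitsche argument, used for perforated domains in \cite{Bo22,SZ24}. A radial kernel similar to the one in Lemma~\ref{lem:local} appears in \cite{Bo22}. What we add is the exact identity \eqref{id2} for the form on corrected functions, local estimates that involve only $\Delta u$, and the test functions that give the lower bounds.

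\section{Setting of the problem and main results}\label{sec:2}

Let $n\ge2$ and let $\Omega\subset\R^n$ be open and non-empty. Fix a Lipschitz domain $D\subset B(0,1)$ such that $\R^n\setminus\ov D$ is connected. From now on we write $d,\gamma,\Lambda$ for $d\e,\gamma\e,\Lambda\e$. We always assume that $0<\Lambda\le1/32$ and $\gamma\in[0,\infty]$. For $i\in\Z^n$ put
\[
x_i=\eps i,\quad \square_i=x_i+(-\tfrac\eps2,\tfrac\eps2)^n,\quad B_i=B(x_i,\tfrac\eps2),\quad B_i'=B(x_i,2d),\quad D_i=x_i+dD .
\]
Let $\I=\{i:\square_i\subset\Omega\}$, $D\e=\bigcup_{i\in\I}\ov{D_i}$ and $\Omega\e=\Omega\setminus D\e$. Sums over $i$ run over $\I$. Inside $B_i$ we write $r=|x-x_i|$.

Our only assumption on $\Omega$ concerns the unperforated layer $\Pi\e=\Omega\setminus\bigcup_{i\in\I}\square_i$. We require that for all small $\eps$
\begin{equation}\label{layer}
\|\varphi\|_{L^2(\Pi\e)}\le C_\Omega\,\eps\,\|\nabla\varphi\|_{L^2(\Omega)},\qquad\varphi\in H^1_0(\Omega).
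\end{equation}
This holds for the domains of \cite{KP22}; see Lemma~4.5 there. It also holds whenever $|B(y,t)\setminus\Omega|\ge\mathrm{const}\cdot t^n$ for all $y\in\partial\Omega$ and all small $t$. To see this, extend $\varphi$ by zero and apply the Poincar\'e inequality in the tripled cells that meet $\Pi\e$. Thus bounded Lipschitz domains, convex domains and $\R^n$ are admissible.

All operators below commute with complex conjugation, so we work with real functions. Let $\A\e$ be the self-adjoint operator in $L^2(\Omega\e)$ generated by the form
\[
\fa\e[u,v]=\int_{\Omega\e}\nabla u\cdot\nabla v\dd x+\sum_i\gamma\int_{\partial D_i}uv\dd s .
\]
The form domain consists of the restrictions to $\Omega\e$ of those functions in $H^1_0(\Omega)$ for which the boundary sum is finite. For $\gamma=\infty$ the boundary term is replaced by the condition $u|_{\partial D_i}=0$. Let $J:L^2(\Omega)\to L^2(\Omega\e)$ be the restriction, so that $J^*$ is the extension by zero. With $\Delta_\Omega$ the Dirichlet Laplacian, put
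\[
\Res\e=(\A\e+1)^{-1},\qquad\Res_V=(-\Delta_\Omega+V+1)^{-1},\qquad\Res_\infty=0 .
\]

Let $\fa_i$ be the part of $\fa\e$ that comes from $B_i\setminus\ov{D_i}$ and $\partial D_i$. We call $\varphi\in H^1(B_i\setminus\ov{D_i})$ \emph{admissible} if $\gamma<\infty$ or if $\varphi|_{\partial D_i}=0$. Define
\begin{equation}\label{cap}
c_i=\min\{\fa_i[w,w]:\ w\text{ admissible},\ w=1\text{ on }\partial B_i\},\qquad V\e=c_i\,\eps^{-n}.
\end{equation}
The minimizer is denoted by $w_i$ and is extended by zero to $D_i$. We will see in Lemma~\ref{lem:grad} that
$V\e\asymp\min\{\gamma d^{n-1}\eps^{-n},\,\eps^{-2}L_1^{-2}\}$. Here $L_k=\big(\int_\Lambda^1s^{2k-1-n}\dd s\big)^{1/2}$, that is,
\begin{equation}\label{L}
L_1\asymp\begin{cases}|\ln\Lambda|^{1/2},&n=2,\\ \Lambda^{1-n/2},&n\ge3,\end{cases}
\qquad
L_2\asymp\begin{cases}1,&n=2,3,\\|\ln\Lambda|^{1/2},&n=4,\\ \Lambda^{2-n/2},&n\ge5.\end{cases}
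\end{equation}
The rates are
\[
\rho\e=\big(\Lambda^{n/2}+V\e\eps^2L_2\big)\big(1+\eps^2L_2\big),\qquad
\delta\e=\Lambda^{n/2}(1+\eps L_1).
\]
Since $V\e\eps^2\le CL_1^{-2}$, this agrees with \eqref{rho:intro}.

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constant $C$ depends only on $n$, $D$, $\Omega$ and, where it appears, on a bound $M$. The following four theorems hold under \eqref{layer} for $\eps\le\eps_0$ and $\Lambda\le\Lambda_0$, where $\eps_0,\Lambda_0\in(0,1)$ depend only on $n$, $D$ and $\Omega$.

\begin{theorem}\label{th1}
For all $\gamma\in[0,\infty]$ and $V\in[0,\infty]$,
\[
\|\Res\e J-J\Res_V\|_{L^2(\Omega)\to L^2(\Omega\e)}\asymp\left|\frac1{1+V}-\frac1{1+V\e}\right|+\frac{\rho\e}{1+V\e}.
\]
\end{theorem}

\begin{theorem}\label{th2}
If $V,V\e\in[0,M]$, then
\[
\|\Res\e J-J\Res_V\|_{L^2(\Omega)\to H^1(\Omega\e)}\asymp|V-V\e|+\delta\e+V\e\eps L_1(1+\eps^2L_2).
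\]
\end{theorem}

\begin{remark}\label{rem:balls}
If $D$ is the unit ball, then $w_i$ is radial and $V\e^{-1}=P\e^{-1}+Q\e^{-1}-s\e$, where
\[
s\e=\frac{2^{n-2}\eps^2}{(n-2)\varkappa_n}\quad(n\ge3),\qquad s\e=\frac{\eps^2}{2\pi}\ln\frac2\eps\quad(n=2).
\]
Hence $V\e-V\e\KP=s\e V\e V\e\KP$. For $n\ge3$ this difference is absorbed by $\rho\e$, so $V\e$ may be replaced by $V\e\KP$ in Theorem~\ref{th1}. For $n=2$ it produces the logarithm in Example~\ref{ex}.
\end{remark}

Next we define the corrector. Fix $\phi\in C^\infty(\R;[0,1])$ with $\phi(t)=1$ for $t\le1$ and $\phi(t)=0$ for $t\ge2$. For $u\in H_0^1(\Omega)$ let $u_i$ be the mean of $u$ over $B_i'$, and set
\begin{equation}\label{T}
G_i=(w_i-1)\,\phi\Big(\frac{8r}\eps\Big),\qquad
\wt u=u+\sum_i(u_i-u)\,\phi\Big(\frac{|x-x_i|}d\Big),\qquad Tu=\wt u+\sum_iu_iG_i .
\end{equation}
The function $G_i$ is extended by zero outside $B_i$. For $r\le d$ we have $Tu=u_iw_i$, so $Tu$ vanishes in the holes.

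\begin{theorem}\label{th3}
Let $V\e\le M$ and $S=T\Res_{V\e}^{1/2}$. Then
\begin{align*}
\|\Res\e J-JT\Res_{V\e}\|_{L^2(\Omega)\to H^1(\Omega\e)}&\lesssim\delta\e+V\e\eps,\\
\|J^*\Res\e J-SS^*\|_{L^2(\Omega)\to L^2(\Omega)}&\lesssim\eps^2+\Lambda^n .
\end{align*}
\end{theorem}

As in \cite{KP22}, for $X,Y\subset[0,\infty)$ let $\wt{d_H}(X,Y)$ be the Hausdorff distance between the closures of $(1+X)^{-1}$ and $(1+Y)^{-1}$.

\begin{theorem}\label{th4}
If $V\e\le M$ and $V\in[0,\infty)$, then
\[
\wt{d_H}\big(\sigma(\A\e),\sigma(-\Delta_\Omega+V)\big)\lesssim|V-V\e|+\eps^2+\Lambda^n .
\]
\end{theorem}

Section~\ref{sec:3} contains the local estimates. Section~\ref{sec:4} contains the energy and duality arguments. The four theorems are proved in Section~\ref{sec:5}, and Section~\ref{sec:6} treats non-periodic perforations.

\section{Useful estimates}\label{sec:3}

We write $\|\cdot\|_X$ and $(\cdot,\cdot)_X$ for the norm and the scalar product in $L^2(X)$, and we omit $X=\Omega$. Most of the argument does not use the lattice, so we work in the following setting.

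\smallskip
\noindent\textbf{(G)} \emph{The set $\Omega$ is open. The balls $B_i=B(x_i,\eps/2)$, $i\in\I$, are disjoint and lie in $\Omega$, and $\Lambda\le1/32$. The hole $D_i=x_i+dD^{(i)}$ carries a Robin coefficient $\gamma_i\in[0,\infty]$. Each $D^{(i)}\subset B(0,1)$ is a Lipschitz domain with a linear extension operator $E:H^1(B(0,2)\setminus\ov{D^{(i)}})\to H^1(B(0,2))$ such that
\[
\|E\varphi\|_{H^1}\le C_E\|\varphi\|_{H^1},\qquad\|\nabla E\varphi\|_{L^2}\le C_E\|\nabla\varphi\|_{L^2},
\]
where $C_E$ does not depend on $i$.}
\smallskip

The objects $\A\e$, $c_i$, $w_i$, $G_i$ and $T$ are defined as before, and now $V\e:=\sup_ic_i\eps^{-n}$. In this setting the constants depend only on $n$, $C_E$ and, where it appears, $M$. The periodic perforation satisfies (G), because $B(0,2)\setminus\ov D$ is a connected Lipschitz domain: subtract the mean, extend, and add the mean back. The rescaled extension operators are also denoted by $E$.

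From \eqref{L} we read off
\begin{equation}\label{LL}
1\lesssim L_2\le L_1,\qquad\Lambda\lesssim\Lambda^{n/2}L_1\lesssim1,\qquad\Lambda^{n/2}L_1^2\lesssim L_2 .
\end{equation}
Moreover, $L_2/L_1\to0$ and $\Lambda^{n/2}L_1\to0$ as $\Lambda\to0$. The function $\Gamma(r)=\varkappa_n^{-1}\int_r^{\eps/2}s^{1-n}\dd s$ satisfies
\begin{equation}\label{Gamma}
\Gamma(d)\asymp\eps^{2-n}L_1^2,\qquad d^n\Gamma(d)^2+\int_d^{\eps/2}\Gamma(r)^2r^{n-1}\dd r\lesssim\eps^{4-n}L_2^2 .
\end{equation}
Recall that $u_i$ is the mean of $u$ over $B_i'$. The mean over $B_i$ is denoted by $\bar u_i$.

\begin{lemma}\label{lem:local}
For $u\in H^1(B_i)$,
\begin{equation}\label{loc1}
|u_i-\bar u_i|\lesssim\eps^{1-n/2}L_1\|\nabla u\|_{B_i},\qquad
\|u\|_{B_i'}\lesssim\Lambda^{n/2}\big(\|u\|_{B_i}+\eps L_1\|\nabla u\|_{B_i}\big).
\end{equation}
If in addition $\Delta u\in L^2(B_i)$, then
\begin{equation}\label{loc2}
|u_i-\bar u_i|\lesssim\eps^{2-n/2}L_2\|\Delta u\|_{B_i},\qquad
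\|\nabla u\|_{B_i'}\lesssim\Lambda^{n/2}\big(\|\nabla u\|_{B_i}+\eps L_1\|\Delta u\|_{B_i}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the radial function with $F(\eps/2)=0$ and
\[
F'(r)=-\varkappa_n^{-1}r^{1-n}\big(\min\{(r/2d)^n,1\}-(2r/\eps)^n\big).
\]
Then $-\Delta F=|B_i'|^{-1}\mathbf 1_{B_i'}-|B_i|^{-1}$ in $B_i$, and $F'(\eps/2)=0$. Hence
\[
u_i-\bar u_i=(\nabla F,\nabla u)_{B_i}=-(F,\Delta u)_{B_i},
\]
where the last equality requires $\Delta u\in L^2(B_i)$. We have $|F'|\lesssim\max\{r,d\}^{1-n}$ and $|F|\lesssim\Gamma(\max\{r,d\})$. By \eqref{Gamma}, $\|\nabla F\|_{B_i}\lesssim\eps^{1-n/2}L_1$ and $\|F\|_{B_i}\lesssim\eps^{2-n/2}L_2$. This proves both bounds for $u_i-\bar u_i$.

The Poincar\'e inequality gives $\|u\|_{B_i'}\lesssim d^{n/2}|u_i|+d\|\nabla u\|_{B_i'}$. Since $|\bar u_i|\lesssim\eps^{-n/2}\|u\|_{B_i}$ and $d\lesssim\Lambda^{n/2}\eps L_1$, the second bound in \eqref{loc1} follows.

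Finally, write $u=h+p$, where $h$ is harmonic in $B_i$ and $p\in H^1_0(B_i)$. Then $\|\nabla h\|_{B_i}^2+\|\nabla p\|_{B_i}^2=\|\nabla u\|_{B_i}^2$. Elliptic regularity in a ball gives $\|\nabla^2p\|_{B_i}\lesssim\|\Delta u\|_{B_i}$. As $|\nabla h|^2$ is subharmonic,
\begin{equation}\label{harm}
\|\nabla h\|_{B_i'}\le(4\Lambda)^{n/2}\|\nabla h\|_{B_i}.
\end{equation}
It remains to apply \eqref{loc1} to the components of $\nabla p$.
\end{proof}

Let $m_i=-\Delta G_i$ for $r>d$ and $m_i=0$ for $r\le d$, and put $m=\sum_im_i$.

\begin{lemma}\label{lem:cell}
We have $0\le w_i\le1$, and $|\nabla w_i|\lesssim r^{-1}$ for $2d\le r\le\eps/4$. The flux of $\nabla w_i$ through each sphere $r=\mathrm{const}\in(d,\eps/2)$ equals $c_i$, and
\begin{equation}\label{Vbound}
c_i\Gamma(d)\le1,\qquad V\e\eps^2L_1^2\lesssim1 .
\end{equation}
The function $m_i$ is supported in $\{\eps/8\le r\le\eps/4\}$, and
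\begin{gather}
\fa_i[1+G_i,\varphi]=\int m_i\varphi\dd x\quad\text{for all admissible }\varphi,\label{weak}\\
\int m_i\dd x=c_i,\qquad|m_i|\lesssim V\e,\qquad\int|m_iG_i|\dd x\lesssim V\e^2\eps^{n+2},\label{m}\\
\|G_i\|\lesssim\eps^{n/2}\big(\Lambda^{n/2}+V\e\eps^2L_2\big),\qquad\|G_i\|_{L^1}\lesssim\eps^n\big(\Lambda^n+V\e\eps^2\big).\label{G}
\end{gather}
\end{lemma}

\begin{proof}
Truncation shows that $0\le w_i\le1$. The Euler--Lagrange equation reads
\begin{equation}\label{EL}
\fa_i[w_i,\varphi]=0\quad\text{for admissible $\varphi$ vanishing on }\partial B_i .
\end{equation}
So $w_i$ is harmonic outside the hole, and $c_i=\fa_i[w_i,w_i]=\int_{\partial B_i}\partial_rw_i\dd s$. Thus the flux through every sphere of radius $r\in(d,\eps/2)$ is $c_i$, and the mean of $1-w_i$ over this sphere is $c_i\Gamma(r)$. Since $1-w_i\le1$, we get \eqref{Vbound}.

For $2d\le r\le\eps/4$, the function $1-w_i$ is non-negative and harmonic in the annulus with radii $r/2$ and $2r$. Harnack's inequality and the interior gradient estimate give
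\begin{equation}\label{Harnack}
1-w_i\lesssim c_i\Gamma(r),\qquad|\nabla w_i|\lesssim(1-w_i)/r,\qquad2d\le r\le\eps/4 .
\end{equation}
These bounds, the flux identity, \eqref{Gamma}, and $|G_i|\le1$ in $B_i'$ yield \eqref{m} and \eqref{G}.

To prove \eqref{weak}, split $\varphi$ into $\phi(16r/\eps)\varphi$ and a remainder. On the support of the first part we have $1+G_i=w_i$ and $m_i=0$, so \eqref{EL} applies. The remainder vanishes near the hole, and for it we integrate by parts.
\end{proof}

\begin{lemma}\label{lem:grad}
In the periodic setting,
\[
\|\nabla G_i\|_{\Omega\e}\asymp V\e\eps^{1+n/2}L_1,\qquad V\e\asymp\min\{\gamma d^{n-1}\eps^{-n},\,\eps^{-2}L_1^{-2}\}.
\]
\end{lemma}

\begin{proof}
The first claim is equivalent to $\|\nabla G_i\|^2_{\Omega\e}\asymp c_i^2\Gamma(d)$. The flux identity and the Cauchy--Schwarz inequality on the spheres with $d<r<\eps/8$ give the lower bound $c_i^2(\Gamma(d)-\Gamma(\eps/8))\gtrsim c_i^2\Gamma(d)$.

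Let $q=\|\nabla w_i\|_{B_i\setminus D_i}$. By \eqref{Harnack} it remains to show that $q^2\lesssim c_i^2\Gamma(d)$. Apply the rescaled trace inequality in $B_i'$, then \eqref{loc1} and the Friedrichs inequality, to $E(1-w_i)\in H_0^1(B_i)$. This gives
\[
\|1-w_i\|^2_{\partial D_i}\le C_0|\partial D_i|\,\Gamma(d)\,q^2,
\]
and we also have $q^2\le c_i$. If $C_0c_i\Gamma(d)\ge1/4$, then $q^2\le c_i\le4C_0c_i^2\Gamma(d)$. Otherwise $\|w_i\|^2_{\partial D_i}\ge|\partial D_i|/4$, so $\gamma<\infty$ and $\gamma|\partial D_i|\le4c_i$. Taking $\varphi=1-w_i$ in \eqref{EL}, we then get
\[
q^2=\gamma\int_{\partial D_i}w_i(1-w_i)\dd s\le4c_i\big(C_0\Gamma(d)\big)^{1/2}q .
\]
The same two cases show that $c_i\gtrsim\min\{\gamma|\partial D_i|,\Gamma(d)^{-1}\}$. The reverse inequality follows from \eqref{Vbound} and from testing \eqref{cap} with $w=1$ when $\gamma<\infty$.
\end{proof}

\section{Approximation of the resolvent}\label{sec:4}

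In this section we assume (G), $\eps\le M$ and $V\e\le M$. Let
\[
\HS^2=\{u\in H^1_0(\Omega):\Delta u\in L^2(\Omega)\},\qquad\|u\|_{\HS^2}=\|u\|_{H^1}+\|\Delta u\| .
\]
We never need the inclusion $\HS^2\subset H^2(\Omega)$. Put $\tau\e=\delta\e^2+V\e\eps^2(1+\eps L_2)^2$. Then
\begin{equation}\label{rates}
d\lesssim\delta\e,\qquad(\delta\e+V\e\eps)^2\lesssim\tau\e\lesssim\min\{\rho\e,\ \eps^2+\Lambda^n\},\qquad\rho\e\lesssim\delta\e+V\e\eps\lesssim1 .
\end{equation}
All of these are immediate from \eqref{LL} and \eqref{Vbound}, except the upper bound for $\rho\e$. For that bound, note that $\rho\e\lesssim\delta\e+V\e\eps+V\e\eps^3L_2^2$. The last term is $\lesssim V\e\eps$ if $n\le3$, and it is $\lesssim\eps L_2^2/L_1^2\lesssim d$ if $n\ge4$.

\begin{proposition}\label{prop}
Let $W$ be a function with $0\le W\lesssim1$. Suppose that for some $\alpha\ge0$
\begin{align}
|((m-W)u,\varphi)|&\lesssim V\e\eps\,\|u\|_{H^1}\|\varphi\|_{H^1},&&u,\varphi\in H^1_0(\Omega),\label{W1}\\
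|((m-W)u,v)|&\le\alpha\,\|u\|_{\HS^2}\|v\|_{\HS^2},&&u,v\in\HS^2 .\label{W2}
\end{align}
Let $\Res=(-\Delta_\Omega+W+1)^{-1}$ and $S=T\Res^{1/2}$. Then
\begin{align}
\|\Res\e J-JT\Res\|_{L^2(\Omega)\to H^1(\Omega\e)}&\lesssim\delta\e+V\e\eps,\label{p1}\\
\|J^*\Res\e J-\Res\|&\lesssim\rho\e+\alpha,\label{p2}\\
\|J^*\Res\e J-SS^*\|+\|S^*S-\Res\|&\lesssim\eps^2+\Lambda^n+\alpha .\label{p3}
\end{align}
\end{proposition}

We prove this in the next three subsections. We use the notation $K=T-\mathrm I$, $B'=\bigcup_iB_i'$ and $\fb\e=\fa\e+(\cdot,\cdot)_{\Omega\e}$.

\subsection{The corrector}

Summing the inequalities of Lemma~\ref{lem:local} and using the Poincar\'e inequality, we obtain for $u\in H^1_0(\Omega)$
\begin{gather}
\|u\|_{B'}\lesssim\delta\e\|u\|_{H^1},\qquad\eps^n\sum_iu_i^2\lesssim(1+\eps L_1)^2\|u\|_{H^1}^2,\label{s1}\\
\|\wt u-u\|+d\,\|\nabla(\wt u-u)\|\lesssim d\,\|\nabla u\|_{B'} .\label{s2}
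\end{gather}
For $u\in\HS^2$ we obtain in the same way
\begin{gather}
\|\nabla u\|_{B'}\lesssim\delta\e\|u\|_{\HS^2},\qquad\eps^n\sum_iu_i^2\lesssim(1+\eps^2L_2)^2\|u\|_{\HS^2}^2,\label{s3}\\
\sum_i\|u-u_i\|_{B_i}^2\lesssim\eps^2(1+\eps L_2)^2\|u\|^2_{\HS^2}.\label{s4}
\end{gather}
By \eqref{s2}, \eqref{s3}, \eqref{G} and \eqref{rates},
\begin{equation}\label{K1}
\|Ku\|\lesssim(d\,\delta\e+\rho\e)\|u\|_{\HS^2}\lesssim\rho\e\|u\|_{\HS^2}.
\end{equation}
We also need the bounds
\begin{equation}\label{K2}
|(Ku,v)|\lesssim(\eps^2+\Lambda^n)\|u\|_{H^1}\|v\|_{H^1},\qquad\|Ku\|^2\lesssim(\eps^2+\Lambda^n)\|u\|_{H^1}^2
\end{equation}
for $u,v\in H_0^1(\Omega)$. The part $\wt u-u$ of $Ku$ is supported in $B'$, and it is covered by \eqref{s1}, \eqref{s2} and \eqref{rates}. For the part $\sum_iu_iG_i$, use $|G_i|\le1$, the Cauchy--Schwarz inequality with weight $|G_i|$, and the estimates
\begin{align*}
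\sum_iu_i^2\|G_i\|_{L^1}&\lesssim(\Lambda^n+V\e\eps^2)(1+\eps L_1)^2\|u\|_{H^1}^2\lesssim(\eps^2+\Lambda^n)\|u\|_{H^1}^2,\\
\sum_i\int|G_i|v^2\dd x&\le2\sum_i\big(\|v-\bar v_i\|_{B_i}^2+\bar v_i^2\|G_i\|_{L^1}\big)\lesssim(\eps^2+\Lambda^n)\|v\|_{H^1}^2 .
\end{align*}

Since $Tu=u_iw_i$ for $r\le d$ and $\sum_ic_iu_i^2<\infty$, we have $JTu\in\dom(\fa\e)$. We write $Tu$ for $JTu$ inside the forms. By \eqref{weak},
\begin{equation}\label{id1}
\fa\e[Tu,\varphi]=(\nabla\wt u,\nabla\varphi)_{\Omega\e}+\sum_iu_i\int m_i\varphi\dd x,\qquad\varphi\in\dom(\fa\e).
\end{equation}
Take $\varphi=Tv$. The function $\wt u-u_i$ vanishes for $r\le d$ and equals $u-u_i$ on the support of $m_i$. Hence \eqref{weak} gives $(\nabla\wt u,\nabla G_i)_{\Omega\e}=\int m_i(u-u_i)\dd x$. Also, $Tv=v+v_iG_i$ on the support of $m_i$, and $\nabla\wt u=0$ in the holes. Collecting terms, we obtain the exact identity
\begin{equation}\label{id2}
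\fa\e[Tu,Tv]=(\nabla\wt u,\nabla\wt v)+(mu,v)-\sum_i\int m_i(u-u_i)(v-v_i)\dd x+\sum_iu_iv_i\int m_iG_i\dd x .
\end{equation}

Every error term in \eqref{id2} is a product of two small factors. Indeed, let $u,v\in\HS^2$ have norm one. By \eqref{s2} and \eqref{s3}, $(\nabla\wt u,\nabla\wt v)-(\nabla u,\nabla v)=O(\delta\e^2)$, because the two integrands agree outside $B'$. By \eqref{m} and \eqref{s4}, the first sum is $O(V\e\eps^2(1+\eps L_2)^2)$. By \eqref{m}, \eqref{s1} and \eqref{Vbound}, the second sum is $O(V\e^2\eps^2(1+\eps L_1)^2)=O(V\e\eps^2)$. Together with \eqref{W2} this gives
\begin{equation}\label{form}
\big|\fa\e[Tu,Tv]-(\nabla u,\nabla v)-(Wu,v)\big|\lesssim(\tau\e+\alpha)\|u\|_{\HS^2}\|v\|_{\HS^2}.
\end{equation}

\subsection{The energy estimate}

Let $f\in L^2(\Omega)$, $u=\Res f$ and $e_f=\Res\e Jf-JTu$. Then $\|u\|_{\HS^2}\lesssim\|f\|$. Given $\varphi\in\dom(\fa\e)$, extend it into the holes by $E$. The extension, still denoted by $\varphi$, lies in $H_0^1(\Omega)$ and satisfies $\|\varphi\|_{H^1}^2\lesssim\fb\e[\varphi,\varphi]$. The equation for $u$ and \eqref{id1} give
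\begin{align*}
\fb\e[e_f,\varphi]={}&(\nabla(u-\wt u),\nabla\varphi)-(f,\varphi)_{D\e}+((W-m)u,\varphi)\\
&+\sum_i\int m_i(u-u_i)\varphi\dd x-(Ku,\varphi).
\end{align*}
Up to the factor $C\|f\|\|\varphi\|_{H^1}$, the five terms are bounded by
\[
\delta\e,\qquad\delta\e,\qquad V\e\eps,\qquad V\e\eps+V\e\eps^2L_2,\qquad\rho\e .
\]
Here we used, in order, \eqref{s2} with \eqref{s3}, then \eqref{s1}, \eqref{W1}, \eqref{s4} and \eqref{K1}. Taking $\varphi=e_f$ and using \eqref{rates}, we get
\begin{equation}\label{energy}
\fb\e[e_f,e_f]^{1/2}\lesssim(\delta\e+V\e\eps)\|f\| .
\end{equation}
This proves \eqref{p1}.

\subsection{Duality}

Let $\|f\|=\|g\|=1$, $u=\Res f$ and $v=\Res g$. Expanding $\fb\e[e_f,e_g]$, we find
\[
(J^*\Res\e Jf,g)=(f,Tv)+(Tu,g)-\fb\e[Tu,Tv]+\fb\e[e_f,e_g].
\]
The last term is $O(\tau\e)$ by \eqref{energy}. Now use \eqref{form} and the equalities
\[
(\nabla u,\nabla v)+(Wu,v)+(u,v)=(f,v)=(u,g).
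\]
The result is
\begin{equation}\label{dual}
((J^*\Res\e J-\Res)f,g)=(Ku,g)+(f,Kv)-\big\{(Tu,Tv)-(u,v)\big\}+O(\tau\e+\alpha).
\end{equation}
The expression in braces equals $(Ku,v)+(u,Kv)+(Ku,Kv)$. So \eqref{p2} follows from \eqref{K1} and \eqref{rates}.

The operator $\Res^{1/2}$ maps $L^2(\Omega)$ to $H_0^1(\Omega)$ with norm at most one. Hence \eqref{K2} gives
\[
\|S^*S-\Res\|+\|K\Res^{1/2}\|^2\lesssim\eps^2+\Lambda^n,
\]
and the same bound holds for the braces in \eqref{dual}. Since
\[
SS^*=\Res+K\Res+(K\Res)^*+K\Res^{1/2}(K\Res^{1/2})^*,
\]
the estimate \eqref{p3} follows from \eqref{dual} and \eqref{rates}. This completes the proof of Proposition~\ref{prop}.\qed

\subsection{The constant potential}

\begin{lemma}\label{lem:per}
In the periodic setting, \eqref{W1} and \eqref{W2} hold for $W=V\e$ with $\alpha\lesssim V\e\eps^2$. The constants depend on $\Omega$ only through $C_\Omega$.
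\end{lemma}

\begin{proof}
Let $m^\#$ be the sum of the translates of one $m_i$ over the whole lattice. It is periodic, its mean is $V\e$, and $|m^\#|\lesssim V\e$. In $\Omega$ we have $m=m^\#$ outside $\Pi\e$. So \eqref{layer} gives
\[
|((m-m^\#)u,\varphi)|\lesssim V\e\eps^2\|\nabla u\|\|\nabla\varphi\| .
\]
Let $\Psi$ be the periodic solution of $-\Delta\Psi=m^\#-V\e$ with mean zero. Elliptic estimates on the torus and scaling give $|\Psi|\lesssim V\e\eps^2$ and $|\nabla\Psi|\lesssim V\e\eps$. For $u,v\in H^1_0(\Omega)$ we have, by density,
\[
((m^\#-V\e)u,v)=\int_\Omega\nabla\Psi\cdot(v\nabla u+u\nabla v)\dd x .
\]
This proves \eqref{W1}. If $u,v\in\HS^2$, test $\Delta u$ with $\Psi v\in H_0^1(\Omega)$ and $\Delta v$ with $\Psi u\in H_0^1(\Omega)$. The last integral becomes
\[
-\int_\Omega\Psi\,(v\Delta u+2\nabla u\cdot\nabla v+u\Delta v)\dd x,
\]
which proves \eqref{W2}.
\end{proof}

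\section{Proof of the main results}\label{sec:5}

We return to the periodic setting and put
\[
N(V)=\|\Res\e J-J\Res_V\|,\qquad\xi(V)=\big|(1+V)^{-1}-(1+V\e)^{-1}\big|,\qquad\kappa=(1+V\e)^{1/2}.
\]
Now $V\e$ may be large. However, \eqref{Vbound} shows that $\kappa\eps\lesssim1$ and that $\rho\e\lesssim\Lambda^{n/2}L_1+L_2^2/L_1^2$. So $\rho\e$ is as small as we wish once $\Lambda_0$ is small, uniformly in $\gamma$.

\subsection{Proof of Theorem~\ref{th1}: the upper bound}

Dilate the whole configuration by $\kappa$. The parameters $\eps,d,\gamma,V\e$ become $\kappa\eps,\kappa d,\gamma/\kappa,V\e/\kappa^2$, while $\Lambda$, $V\e\eps^2$ and $C_\Omega$ do not change. The new period and the new potential are bounded by a constant depending only on $n$. The new value of $\rho\e$ is comparable to the old one, because
\[
\kappa^2\eps^2L_2=\eps^2L_2+V\e\eps^2L_2\lesssim\eps^2L_2+1 .
\]
Apply \eqref{p2} and Lemma~\ref{lem:per} to the dilated problem and scale back. We obtain
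\begin{equation}\label{shift}
\big\|J^*(\A\e+\kappa^2)^{-1}J-(-\Delta_\Omega+V\e+\kappa^2)^{-1}\big\|\le C\rho\e\kappa^{-2}.
\end{equation}

We claim that $\|\Res\e\|\le3\kappa^{-2}$. This is clear if $V\e\le1$. If $V\e>1$, then $V\e+\kappa^2\ge\frac32\kappa^2$. Choose $\Lambda_0$ so that $C\rho\e\le1/12$. Then \eqref{shift} gives $\|(\A\e+\kappa^2)^{-1}\|\le\frac34\kappa^{-2}$, that is, $\A\e\ge\kappa^2/3$, and the claim follows.

Let $X_t=(\A\e+t)^{-1}J-J(-\Delta_\Omega+V\e+t)^{-1}$. The resolvent identity gives
\[
X_1=(\mathrm I+V\e\Res\e)\,X_{\kappa^2}\,(\mathrm I+V\e\Res_{V\e}).
\]
The outer factors have norms at most $4$ and $2$. As $JJ^*=\mathrm I$, the estimate \eqref{shift} also bounds $X_{\kappa^2}$. Hence
\begin{equation}\label{upper}
N(V\e)\lesssim\rho\e\kappa^{-2}.
\end{equation}
Finally, $\|\Res_V-\Res_{V\e}\|\le\xi(V)$ by the spectral theorem. This proves the upper bound.

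\subsection{Proof of Theorem~\ref{th1}: the lower bound}\label{subsec:lower}

Fix $\zeta\in C_0^\infty(\Omega)$ that equals $1$ on some ball. Let $\I_0$ be the set of indices of the cells contained in this ball. For small $\eps_0$ we have $\#\I_0\asymp\eps^{-n}$ and $\|J\zeta\|\gtrsim1$.

\subsubsection*{Step 1. Reduction}
For $V<\infty$ put $f=(-\Delta+V+1)(-\Delta+\kappa^2)\zeta$. Then $(\Res_V-\Res_{V\e})f=(V\e-V)\zeta$ and $\|f\|\lesssim(1+V)\kappa^2$. For $V=\infty$ take $f=(-\Delta+\kappa^2)\zeta$ instead. In both cases we get $\|J(\Res_V-\Res_{V\e})\|\gtrsim\xi(V)$. By \eqref{upper},
\[
\xi(V)\lesssim N(V)+\rho\e\kappa^{-2}.
\]
This proves the lower bound if $\xi(V)\ge C_1\rho\e\kappa^{-2}$, where $C_1$ is a sufficiently large constant.

In the opposite case it suffices to show that $N:=N(V)\gtrsim\rho\e\kappa^{-2}$. We may assume that $C_1\rho\e\le1/2$. Then $V<\infty$, and $k:=(1+V)^{1/2}$ satisfies $k\asymp\kappa$ and $k\eps\lesssim1$.

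\subsubsection*{Step 2. Cut-off functions}
Put $\beta=\eps^{n/2-2}L_2^{-1}$. Define
\[
\theta_i=\phi\Big(\frac{8r}\eps\Big)\ \ (n\le3),\qquad
\theta_i=\phi\Big(1+\frac{\ln(r/2d)}{\ln(\eps/8d)}\Big)\ \ (n=4),\qquad
\theta_i=\phi\Big(\frac r{2d}\Big)\ \ (n\ge5).
\]
Then $\theta_i=1$ for $r\le2d$ and $\theta_i=0$ for $r\ge\eps/4$. A direct computation gives the first of the following bounds, and the other two follow from it by the Friedrichs inequality:
\begin{equation}\label{theta}
\|\nabla^2\theta_i\|+\|r^{-1}\nabla\theta_i\|\lesssim\beta,\qquad\|\nabla\theta_i\|\lesssim\eps\beta,\qquad\|\theta_i\|\lesssim\eps^2\beta .
\end{equation}

\subsubsection*{Step 3. The terms containing $V\e$}
Let $u\in C_0^\infty(\Omega)$, $f=(-\Delta+k^2)u$ and $z=\Res\e Jf-Ju$, so that $\|z\|_{\Omega\e}\le N\|f\|$. For every $\psi\in\dom(\A\e)$,
\begin{equation}\label{test}
(z,(\A\e+1)\psi)_{\Omega\e}=V(u,\psi)_{\Omega\e}-(\Delta u,\psi)_{\Omega\e}-(u,\A\e\psi)_{\Omega\e}.
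\end{equation}
We make three choices of $u$ and $\psi$.

(a) Let $u=\zeta$ and $\psi=\sum_{i\in\I_0}\vartheta((x-x_i)/\eps)$. Here $\vartheta\ge0$ is a fixed non-zero smooth function supported in $\{1/4<|x|<1/2\}$. The right-hand side of \eqref{test} equals $V\int\psi\dd x\asymp V$. Also $\|f\|\lesssim\kappa^2$ and $\|(\A\e+1)\psi\|_{\Omega\e}\lesssim\eps^{-2}$. Hence
\begin{equation}\label{lowa}
V\eps^2\kappa^{-2}\lesssim N .
\end{equation}

For the other two choices put $\psi_i=w_i\theta_i$. By \eqref{EL}, $\psi_i\in\dom(\A\e)$ and
\[
\A\e\psi_i=-w_i\Delta\theta_i-2\nabla w_i\cdot\nabla\theta_i .
\]
Lemma~\ref{lem:cell} and \eqref{theta} give $\|(\A\e+1)\psi_i\|_{\Omega\e}\lesssim\beta$. If $u=1$ in $B_i'$, then Green's formula in $\{r>2d\}$ yields
\[
-(\Delta u,\psi_i)_{\Omega\e}-(u,\A\e\psi_i)_{\Omega\e}=-\int_{\partial B_i'}\partial_rw_i\dd s=-V\e\eps^n .
\]

(b) Let $u=\zeta$ and $\psi=\sum_{i\in\I_0}\psi_i$. By \eqref{theta}, $\int\psi_i\dd x\lesssim\eps^nL_2^{-1}$. Also $\|(\A\e+1)\psi\|_{\Omega\e}\lesssim\eps^{-2}L_2^{-1}$. So \eqref{test} gives $V\e\lesssim N\kappa^2\eps^{-2}L_2^{-1}+VL_2^{-1}$. In view of \eqref{lowa},
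\[
V\e\eps^2L_2\,\kappa^{-2}\lesssim N .
\]

(c) Let $u=\theta_i$ and $\psi=\psi_i$ for one index $i$. Now $\|f\|\lesssim\beta$ and $(u,\psi)_{\Omega\e}\le\|\theta_i\|^2\lesssim\eps^4\beta^2$. So \eqref{test} gives $V\e\eps^n\lesssim(N+V\eps^4)\beta^2$. By \eqref{lowa} and $\kappa\eps\lesssim1$ we have $V\eps^4\lesssim N$. Therefore
\[
V\e\eps^4L_2^2\lesssim N .
\]

\subsubsection*{Step 4. The remaining terms}
Let $H$ be a finite union of holes and $u=\Res_V\mathbf 1_H$. Since $J\mathbf 1_H=0$, we have $\|u\|_{\Omega\e}\le N|H|^{1/2}$. Moreover, $\|u\|\le k^{-2}|H|^{1/2}$ and $\|\nabla u\|\le k^{-1}|H|^{1/2}$. So \eqref{loc1} and $k\eps\lesssim1$ give
\begin{equation}\label{holes}
\|u\|_{D\e}\lesssim k^{-2}\Lambda^{n/2}L_1|H|^{1/2}.
\end{equation}
For $v\in C_0^\infty(\Omega)$ and $g=(-\Delta+k^2)v$ we therefore have
\begin{equation}\label{test2}
\int_Hv\dd x=(u,g)\lesssim|H|^{1/2}\big(N\|g\|+k^{-2}\Lambda^{n/2}L_1\|g\|_{D\e}\big).
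\end{equation}

First take $H=\bigcup_{i\in\I_0}D_i$ and $v=\zeta$. Then $\int_Hv\dd x=|H|\asymp\Lambda^n$, $\|g\|\lesssim k^2$ and $\|g\|_{D\e}\lesssim k^2\Lambda^{n/2}$. If $\Lambda_0$ is small, so is $\Lambda^{n/2}L_1$, and the last term in \eqref{test2} is absorbed by the left-hand side. Hence
\[
\Lambda^{n/2}\kappa^{-2}\lesssim N .
\]

Next take $H=D_i$ and $v=e^{ky}\theta_i$, where $y$ is the first coordinate of $x-x_i$. Then $g=-e^{ky}(\Delta\theta_i+2k\,\partial_y\theta_i)$ vanishes on $D\e$, and $\|g\|\lesssim\beta$. Also $v\gtrsim1$ on $D_i$. So \eqref{test2} gives $d^{n/2}\lesssim N\beta$, that is,
\[
\Lambda^{n/2}\eps^2L_2\lesssim N .
\]

Since $\kappa\ge1$, the bounds from (b), (c) and Step~4 add up to $\rho\e\kappa^{-2}\lesssim N$. This completes the proof of Theorem~\ref{th1}.\qed

\subsection{Proof of Theorems~\ref{th3} and \ref{th4}}

Theorem~\ref{th3} follows from \eqref{p1}, \eqref{p3} and Lemma~\ref{lem:per}.

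For a bounded operator $X$ put $\Sigma(X)=\sigma(X)\cup\{0\}$. The operators $\A\e$ and $-\Delta_\Omega$ are unbounded. So the distance in Theorem~\ref{th4} is the Hausdorff distance between $\Sigma(J^*\Res\e J)$ and $\Sigma(\Res_V)$. For bounded self-adjoint $X$ and $Y$, the Hausdorff distance between $\Sigma(X)$ and $\Sigma(Y)$ is at most $\|X-Y\|$. Moreover, $\Sigma(SS^*)=\Sigma(S^*S)$. Hence the distance in question is at most
\[
\|J^*\Res\e J-SS^*\|+\|S^*S-\Res_{V\e}\|+\|\Res_{V\e}-\Res_V\| .
\]
It remains to use \eqref{p3} and Lemma~\ref{lem:per}.\qed

\subsection{Proof of Theorem~\ref{th2}}

Denote the norm in the theorem by $N_1(V)$. We have $|N_1(V)-N_1(V\e)|\le|V-V\e|$. By Theorem~\ref{th1}, $|V-V\e|\lesssim N(V)\le N_1(V)$. Hence $N_1(V)\asymp|V-V\e|+N_1(V\e)$, and we may assume that $V=V\e$. Put
\[
N_1=N_1(V\e),\qquad N_K=\|JK\Res_{V\e}\|_{L^2(\Omega)\to H^1(\Omega\e)} .
\]
By Theorem~\ref{th3},
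\begin{equation}\label{NK}
|N_1-N_K|\lesssim\delta\e+V\e\eps .
\end{equation}
By \eqref{s2}, \eqref{s3}, \eqref{K1} and Lemma~\ref{lem:grad}, we have $N_K\lesssim\rho\e+\delta\e+V\e\eps L_1(1+\eps^2L_2)$. In view of \eqref{rates}, this proves the upper bound.

For the lower bound we use the notation of Section~\ref{subsec:lower}, with $k=\kappa$. Theorem~\ref{th1} gives $N_1\gtrsim\Lambda^{n/2}$. With choice (a), the left-hand side of \eqref{test} equals $(z,\psi)_{H^1(\Omega\e)}$, which is $O(N_1\eps^{-1})$. Hence $N_1\gtrsim V\e\eps$.

Next let $u=\Res_{V\e}\mathbf 1_{D_i}$, so that $\|u\|_{H^1(\Omega\e)}\le N_1|D_i|^{1/2}$. Let $\chi=\min\{1,\Gamma(r)/\Gamma(d)\}$ in $B_i$ and $\chi=0$ elsewhere. Then $\|\chi\|_{H^1}^2\lesssim\Gamma(d)^{-1}$. Testing the equation for $u$ with $\chi$ and using \eqref{holes}, we find
\begin{align*}
|D_i|&=(\nabla u,\nabla\chi)_{\Omega\e}+k^2(u,\chi)_{\Omega\e}+k^2\int_{D_i}u\dd x\\
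&\le CN_1|D_i|^{1/2}\Gamma(d)^{-1/2}+C'\Lambda^{n/2}L_1|D_i| ,
\end{align*}
where $C'$ does not depend on $M$. For small $\Lambda_0$ this gives $N_1\gtrsim d^{n/2}\Gamma(d)^{1/2}\asymp\Lambda^{n/2}\eps L_1$.

So far we have shown that $N_1\gtrsim\delta\e+V\e\eps$. Hence $N_1\gtrsim N_K$ by \eqref{NK}. We have $K\zeta=G_i$ in $B_i$ for every $i\in\I_0$, and $K\theta_i=G_i$. Moreover, $\|(-\Delta+k^2)\zeta\|\lesssim1$ and $\|(-\Delta+k^2)\theta_i\|\lesssim\beta$. Lemma~\ref{lem:grad} now yields
\[
N_K\gtrsim V\e\eps L_1,\qquad N_K\gtrsim V\e\eps^{1+n/2}L_1\beta^{-1}=V\e\eps^3L_1L_2 .
\]
This completes the proof.\qed

\section{Non-periodic perforations}\label{sec:6}

The lattice and the condition \eqref{layer} entered the upper bound only through Lemma~\ref{lem:per}. Both can be dropped if the constant potential is replaced by the capacity density
\[
W\e=\sum_i\frac{c_i}{|B_i|}\mathbf 1_{B_i}.
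\]

\begin{theorem}\label{th5}
Assume \textup{(G)}, $\eps\le1$ and $V\e=\sup_ic_i\eps^{-n}\le M$. Then
\[
\big\|J^*\Res\e J-(-\Delta_\Omega+W\e+1)^{-1}\big\|\le C\rho\e ,
\]
where $C$ depends only on $n$, $C_E$ and $M$.
\end{theorem}

\begin{proof}
We verify \eqref{W1} and \eqref{W2} with $\alpha\lesssim\rho\e$; the claim then follows from \eqref{p2}. The function $m-W\e$ vanishes outside the balls $B_i$, is $O(V\e)$, and has mean zero on each $B_i$. Hence
\begin{align*}
\int_{B_i}(m-W\e)uv\dd x={}&\int_{B_i}(m-W\e)(u-\bar u_i)(v-\bar v_i)\dd x\\
&+\bar u_i\int m_i(v-\bar v_i)\dd x+\bar v_i\int m_i(u-\bar u_i)\dd x .
\end{align*}
The Poincar\'e inequality gives \eqref{W1}. It also shows that the first terms on the right sum to $O(V\e\eps^2)\|\nabla u\|\|\nabla v\|$.

Now let $v\in\HS^2$. In $B_i$ write $v=h+p$, with $h$ harmonic and $p\in H_0^1(B_i)$. Since $\|p\|_{B_i}\lesssim\eps^2\|\Delta v\|_{B_i}$,
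\[
\Big|\int m_i(p-\bar p_i)\dd x\Big|\lesssim V\e\eps^{2+n/2}\|\Delta v\|_{B_i}.
\]
By the mean value property, $\bar h_i=h_i$. Define $\wt h$ as in \eqref{T}. Then \eqref{weak} gives
\[
\int m_i(h-\bar h_i)\dd x=\fa_i[1+G_i,\wt h-h_i]=(\nabla EG_i,\nabla\wt h)_{B_i}=(\nabla EG_i,\nabla(\wt h-h))_{B_i'} .
\]
The last step holds because $EG_i\in H_0^1(B_i)$ and $h$ is harmonic. We have $\|\nabla EG_i\|_{B_i'}\lesssim c_i^{1/2}$. By \eqref{s2} and \eqref{harm}, $\|\nabla(\wt h-h)\|_{B_i'}\lesssim\Lambda^{n/2}\|\nabla v\|_{B_i}$.

Multiply these bounds by $|\bar u_i|\lesssim\eps^{-n/2}\|u\|_{B_i}$ and sum over $i$. The terms with $u$ and $v$ interchanged are treated in the same way. We obtain \eqref{W2} with
\[
\alpha\lesssim V\e\eps^2+V\e^{1/2}\Lambda^{n/2}\lesssim\rho\e .\qedhere
\]
\end{proof}

\begin{remark}
With a constant potential, some condition like \eqref{layer} is unavoidable. Let $\Omega=\R^n\setminus Z$, where $Z$ is closed and discrete and $\operatorname{dist}(x,Z)\to0$ as $|x|\to\infty$. Then $H_0^1(\Omega)=H^1(\R^n)$, but for each $\eps$ only finitely many cells lie in $\Omega$. So $0\in\sigma(\A\e)$, and there is no norm resolvent convergence to $-\Delta_\Omega+V$ for any $V>0$.
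\end{remark}

\end{document}
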